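\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rk}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{One-Bit Sensing with Redundant Dictionaries:\\ Exponential Accuracy for Every Stationary Tight Frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each coefficient of a signal in a tight frame of redundancy $\la$ is compared with an adaptive threshold, and that the resulting signs are used in place of the coefficients to resynthesize the signal. For low-pass sampling, G\"unt\"urk showed that the error can be made exponentially small in $\la$. We prove this for every tight frame whose Gram matrix is invariant, up to phases, under a lattice of translations. The constants do not depend on the frame, and the exponent has the optimal order. The result covers Gabor frames with any window and multiband signals with any spectrum. It also gives exponentially accurate recovery of effectively analysis-sparse signals by a single hard thresholding step. More generally, we show that the best one-bit accuracy for an arbitrary reconstruction filter is determined by a Shannon-type spectral integral, up to a constant factor in the rate. The key step is a worst-case stability theorem for noise shaping in which the $\ell_2$-norm of the feedback filter replaces its $\ell_1$-norm. Its proof builds on the recent solution of the Koml\'os conjecture.
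\end{abstract}

\noindent{\it Key words and phrases:} one-bit sensing, quantization, adaptive thresholds, tight frames, Gabor frames, noise shaping, vector balancing.

\section{Introduction}

A comparator returns one bit per measurement, yet enough comparisons determine a signal to any precision. The basic quantitative question is how fast the error falls as the number $\la$ of measurements per degree of freedom grows. By counting, it cannot fall much faster than $2^{-\la}$.

Our starting point is the work of Baraniuk, Foucart, Needell, Plan, and Wootters \cite{BFNPW} on signals that are sparse in a highly redundant tight frame, such as a Gabor frame. With Gaussian measurements and nonadaptive thresholds, they obtain an error that decays like a small power of $\la$. They raise two questions. Can adaptive thresholds make the decay exponential, at least under exact sparsity? And does hard thresholding really need a narrower signal class than convex programming?

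We study these questions when no randomness is available. The measurement vectors are the atoms of the dictionary itself, and the decoder is its synthesis operator. This is the situation in analog-to-digital conversion and in halftoning, where the reconstruction is performed by a physical filter that one does not get to choose.

\subsection{One-bit measurements}

Given linear measurements $x_k$ of a signal, we observe
\begin{equation}\label{onebit}
y_k=\sgn(x_k-\tau_k),
\end{equation}
where the threshold $\tau_k$ may depend on earlier measurements. Without adaptivity the error decays only polynomially. For effectively sparse vectors and sub-Gaussian measurements, the exponent is $1/3$ up to logarithmic factors \cite{CMY}. With adaptivity, exponential decay is known for random measurements of exactly sparse signals and a nonlinear decoder \cite{BFNPWexp}; see \cite{BDH} for a dictionary version. It is also known for linear decoders designed to match the quantizer \cite{CG}.

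Much less is known when the decoder is prescribed. For bandlimited functions on the line and a low-pass filter, Daubechies and DeVore \cite{DD} obtained superpolynomial decay, and G\"unt\"urk \cite{Gun} obtained exponential decay. Deift, G\"unt\"urk, and Krahmer \cite{DGK} improved the rate to about $2^{-0.102\la}$, and Krahmer and Ward \cite{KW} proved lower bounds. For Gabor frames, the guarantees that we are aware of are polynomial \cite{Yil}. The survey \cite{survey} treats other frames.

The exponential bounds of \cite{Gun,DGK} come from \emph{noise shaping}. One fixes a strictly causal filter $g$ and arranges that
$$
y-x=t+g*t
$$
for a bounded sequence $t$. The reconstruction error is small if $1+\widehat g$ is small on the spectrum of the signal. The standard way to keep $t$ bounded is greedy rounding, which succeeds when
\begin{equation}\label{l1}
\|g\|_1+\|x\|_\infty\le 2,
\end{equation}
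see \cite[Proposition 3.1]{survey}, and see \cite{JKL} for a different analysis of second-order schemes. If $t$ is modeled as white noise, the relevant quantity becomes $\|g\|_2$, and the best filter is given by linear prediction theory \cite{GC,DSQG,OE}. These statistical analyses do not exclude overload of a one-bit quantizer in the worst case. The difference between the two norms is decisive: there are spectra of arbitrarily small measure on which no filter obeying \eqref{l1} gives appreciable attenuation (Remark~\ref{RkBarrier}).

\subsection{Stationary dictionaries}

Let $(e_k)_{k\in\bZ^d}$ be the standard basis of the real or complex space $\ell_2(\bZ^d)$. We call a bounded operator $\Phi$ on this space \emph{stationary} if, for each $j\in\bZ^d$, it commutes with some unitary operator of the form
\begin{equation}\label{shift}
U_je_k=\omega_j(k)\,e_{k+j},\qquad |\omega_j(k)|=1 .
\end{equation}
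In that case $|\Phi_{l,k}|$ depends only on $l-k$. Convolution operators are the simplest examples.

Let $(d_k)_{k\in\bZ^d}$ be a tight frame of a Hilbert space $\cH\ne\{0\}$, with synthesis operator $D$ normalized by $DD^*=I$. Then $P=D^*D$ is an orthogonal projection. We call the frame stationary if $P$ is. All its atoms then have the same norm, and its \emph{redundancy} is
$$
\la=\|d_0\|^{-2}.
$$
This extends the ratio $N/n$ for $N$ equal-norm atoms in dimension $n$. We call the frame \emph{localized} if the vectors $\psi$ with $D^*\psi\in\ell_1$ are dense in $\cH$. There are two main examples.

\begin{itemize}
\item \emph{Gabor frames.} The atoms are the time-frequency shifts of one window along a lattice, and $\la$ is the density of the lattice. Stationarity holds because a product of two time-frequency shifts is another one, up to a phase. The frame is localized if, say, the window is a Schwartz function.
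\item \emph{Multiband sampling.} The operator $P$ is the Fourier multiplier of a measurable set $\Omega=-\Omega$ in $\bT^d=\bR^d/\bZ^d$, the space $\cH$ is its range, and $d_k=Pe_k$. Here $\la=1/|\Omega|$ is the oversampling factor relative to the Landau rate. The frame is localized if $\Omega$ is open.
\end{itemize}

\subsection{Adaptive thresholds with dictionaries: our setup}

We allow $L\ge2$ output levels. Let $\cA_L$ consist of $L$ equally spaced points from $-1$ to $1$, and order $\bZ^d$ lexicographically. A \emph{causal quantizer} outputs a point $y_k\in\cA_L$ nearest to $x_k-\tau_k$, where $\tau_k$ is a function of $(x_l)_{l<k}$. Ties are resolved using $(x_l)_{l\le k}$ only. For $L=2$ this is \eqref{onebit}. A complex sample is treated as two consecutive real samples, so that $y_k\in\cA_L+i\cA_L$. We call any sequence with values in the alphabet \emph{quantized}.

Inputs satisfy $\|x\|_\infty\le\mu$ for a fixed $\mu\in(0,1)$. Throughout, we set
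\begin{equation}\label{kappa}
b=(1-\mu)(L-1),\qquad \kappa=\frac{b^2\min\{b,1\}}{1000}.
\end{equation}
We say that $y$ \emph{represents $f\in\cH$ with accuracy $\delta$} if
\begin{equation}\label{accuracy}
\Big|\ip{f}{\psi}-\sum_k y_k\ip{d_k}{\psi}\Big|\le\delta\,\|D^*\psi\|_1
\qquad\text{whenever } D^*\psi\in\ell_1 .
\end{equation}
Thus $f-Dy$ is measured in the norm dual to the analysis $\ell_1$-norm. In the sampling example, this gives the usual uniform error bound (Corollary~\ref{CorBand}).

\subsection{Contributions}

\paragraph{Tight frames.}
Our first theorem shows that the redundancy alone determines the order of the best exponent.

\begin{thm}\label{ThmFrame}
Let $D$ be a stationary tight frame of redundancy $\la$.
\begin{enumerate}
\item[(a)] There is a causal quantizer whose output on $x=D^*f$ represents $f$ with accuracy
$$
\delta=5\,(1+\kappa)^{-\la/2},
$$
for every $f$ with $\|D^*f\|_\infty\le\mu$.
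\item[(b)] If $D$ is localized and every such $f$ is represented with accuracy $\delta$ by some quantized sequence, then
$$
\delta\ge\frac{\mu}{3\sqrt\la}\,L^{-\la}.
$$
\end{enumerate}
\end{thm}

For one bit, the upper bound is at most $5\exp(-(1-\mu)^3\la/2002)$. It does not involve the dimension, the window, or the number and position of the frequency bands. For $L$ levels and $\mu=1/2$, it is at most $5(128/L)^\la$. So, as $\la$ grows, the scheme loses at most seven bits per sample against the lower bound, whatever the value of $L$.

\paragraph{Arbitrary filters.}
Theorem~\ref{ThmFrame} reflects a law that holds for general stationary decoders. For a stationary operator $\Phi$ and $\theta>0$, let
$$
\cI_\Phi(\theta)=\tfrac12\,\ip{\ln(I+\theta^{-2}\Phi^*\Phi)\,e_0}{e_0}.
$$
If $\Phi$ is convolution with $\phi$, then $\cI_\Phi(\theta)=\frac12\int_{\bT^d}\ln(1+|\widehat\phi|^2/\theta^2)$. This is Shannon's information rate for white Gaussian noise that is filtered by $\phi$ and then observed in Gaussian noise of size $\theta$.

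\begin{thm}\label{ThmFilter}
Let $\Phi$ be a stationary operator with $\Phi e_0\in\ell_1$, and let $\theta>0$.
\begin{enumerate}
\item[(a)] If $\cI_\Phi(\theta)<\frac12\ln(1+\kappa)$, then some causal quantizer achieves $\|\Phi(y-x)\|_\infty\le4\theta$ for all $x$ with $\|x\|_\infty\le\mu$.
\item[(b)] If $\cI_\Phi(\theta)>\ln(6L)$, then there is an $x$ with $\|x\|_\infty\le\mu$ such that $\|\Phi(y-x)\|_\infty>\mu\theta$ for every quantized $y$.
\end{enumerate}
\end{thm}

For fixed $\mu$, both cutoffs are of order $\ln L$. As an illustration, let $\phi$ be a discrete Gaussian blur of mass one and large width $\sigma$. Then $\widehat\phi(\xi)\asymp e^{-2\pi^2\sigma^2|\xi|^2}$ on $[-\frac12,\frac12]^d$, so $\cI_\Phi(e^{-u})\asymp u^{1+d/2}\sigma^{-d}$ for $1\le u\le\sigma^2$. The optimal one-bit error for this blur is therefore $\exp(-\Theta(\sigma^{2d/(d+2)}))$, with constants depending on $d$ and $\mu$.

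Both upper bounds follow from Theorem~\ref{ThmStab}, a finite-dimensional statement that needs no stationarity. It shows that an $\ell_2$ bound on the feedback filter is enough for stability, for all inputs and with an imprecise comparator.

\paragraph{Dictionary-sparse signals.}
Corollary~\ref{CorHT} shows that one hard thresholding step recovers every effectively analysis-sparse signal, with a norm error that is exponentially small in $\la$. In our measurement model, exponential decay thus requires no exact sparsity, and hard thresholding requires no synthesis sparsity.

\subsection{Discussion and future directions}

Our model differs from that of \cite{BFNPW} in two ways. The budget is a density of measurements, and the measurements are redundant rather than fewer than the ambient dimension. Also, as in Sigma-Delta modulation, the thresholds use earlier analog samples as well as earlier bits.

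Two questions remain open. The first concerns the constant in the exponent. We determine only its order, and for a single low-pass interval our one-bit constant is much smaller than that of \cite{DGK}. The second concerns computation. We do not know how to compute the thresholds of Theorem~\ref{ThmStab} in polynomial time. A simple randomized rule is efficient, but on $m$ samples it loses a factor $\ln m$ in the exponent (Remark~\ref{RkRandom}).

\subsection{Organization}

Section~\ref{SecTec} states the two tools that we use. Section~\ref{SecUp} constructs the quantizers and gives the applications, and Section~\ref{SecLow} proves the lower bounds. Section~\ref{SecPf} contains the proofs of the tools and some complements.

\section{Technical ingredients}\label{SecTec}

The first tool concerns a game played with a known list of vectors. At step $i$, we announce an interval of length $\Delta$, and an opponent picks the coefficient $t_i$ anywhere in it. We want the final linear combination to lie in a given convex set.

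\begin{thm}[Interval balancing]\label{ThmGame}
Let $K\subset\bR^M$ be compact and convex. Let $\rho$ be a probability density that vanishes outside $K$ and has barycenter $\bar z$. Suppose that $v_1,\dots,v_m\in\bR^M$ and $\Delta>0$ satisfy
\begin{equation}\label{variation}
\|\rho(\cdot+sv_i)-\rho\|_{L_1}\le |s|/\Delta\qquad\text{for all } s\in\bR \text{ and all } i.
\end{equation}
Then there are functions $c_i:\bR^{i-1}\to\bR$ such that
$$
\big[\,|t_i-c_i(t_1,\dots,t_{i-1})|\le\Delta/2\ \text{ for all } i\,\big]
\ \Longrightarrow\
\Big[\,\bar z+\sum_{i=1}^m t_iv_i\in K\,\Big].
$$
\end{thm}

The method behind this theorem is not ours. Guo, Fang, and Lu \cite{GFL} proved the Koml\'os conjecture by combining directional variation and rearrangement with a construction of Banaszczyk \cite{Ban}. Karingula and Lovett \cite{KL} simplified their proof through an induction that preserves the barycenter. Our proof merges these two arguments. What we add is the observation that they yield a whole interval of safe coefficients, announced before the coefficient is chosen. This is what a feedback quantizer needs, because its available rounding errors depend on the input and on all earlier decisions.

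The second tool supplies the filter. It is one half of the prediction formula of Szeg\H{o}, which was extended to several variables by Helson and Lowdenslager \cite{HL} and to noncommutative settings by Arveson \cite{Arv}. We include a short proof that covers the phases in \eqref{shift}.

\begin{thm}[Prediction filter]\label{ThmSzego}
Let $\Phi$ be stationary, and let $\theta,\gamma>0$ satisfy $\cI_\Phi(\theta)<\frac12\ln(1+\gamma)$. Then there is a vector $g$, supported on a finite subset of $\{k\in\bZ^d:k>0\}$, such that
$$
\|g\|_2^2+\theta^{-2}\|\Phi(e_0+g)\|_2^2\le\gamma .
$$
\end{thm}

\section{Signal estimation: upper bounds}\label{SecUp}

\subsection{Finitely many measurements}

In the next theorem, $m$ samples are quantized. The other $N-m$ coordinates hold the final state of the quantizer.

\begin{thm}[$\ell_2$-stability]\label{ThmStab}
Let $m\le N$, $\Phi\in\bR^{p\times N}$, and $\theta>0$. Suppose that for each $k\le m$ there is $g_k\in\bR^N$, supported on $\{k+1,\dots,N\}$, with
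\begin{equation}\label{l2}
\|g_k\|_2^2+\theta^{-2}\|\Phi(e_k+g_k)\|_2^2\le\kappa .
\end{equation}
Then there are thresholds $\tau_k\in[-2,2]$, each a function of $(x_j,y_j)_{j<k}$, with the following property. Suppose that, for $k=1,\dots,m$,
$$
|x_k|\le\mu,\qquad |\zeta_k|\le\frac{\min\{b,1\}}{8(L-1)},
$$
and $y_k$ is a point of $\cA_L$ nearest to $x_k-\tau_k+\zeta_k$. Then $y-x\in\bR^m$ extends to a vector $z\in\bR^N$ with
$$
\|z\|_\infty\le3\qquad\text{and}\qquad\|\Phi z\|_\infty\le\sqrt5\,\theta .
$$
\end{thm}

\begin{proof}
We multiply $x,y,\tau,\zeta,z$ by $L-1$. The alphabet then runs from $-(L-1)$ to $L-1$ in steps of $2$, and
$$
|x_k|\le L-1-b,\qquad |\zeta_k|\le\beta:=\min\{b,1\}/8 .
$$
Put $\Delta=2+2\beta$, $W=\theta\sqrt{b(b+4)}$, and $h_k=e_k+g_k$. We apply Theorem~\ref{ThmGame} to
$$
K=[-2-b,2+b]^N\times[-W,W]^p,\qquad v_k=(h_k,\Phi h_k).
$$

\emph{Step 1: the density.}
For $a\ge0$ and $w>0$, let $\varrho_{a,w}$ be the even probability density on $\bR$ given by
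$$
(2a+w)\,\varrho_{a,w}(u)=
\begin{cases}
1,&|u|\le a,\\
\cos^2\big(\pi(|u|-a)/(2w)\big),&a\le|u|\le a+w,\\
0,&|u|\ge a+w.
\end{cases}
$$
(The case $a=0$ is used in \cite{GFL}, following Smirnov and Vershynin.) This density is continuously differentiable, and direct integration gives
\begin{equation}\label{scores}
\int|\varrho_{a,w}'|=\frac{2}{2a+w},\qquad
\int\frac{(\varrho_{a,w}')^2}{\varrho_{a,w}}=\frac{\pi^2}{w(2a+w)} .
\end{equation}
Let $\rho$ be the product of $N$ copies of $\varrho_{2,b}$ and $p$ copies of $\varrho_{0,W}$. It vanishes outside $K$ and has barycenter $0$. Under $\rho$, the variables $S_i=\partial_i\rho/\rho$ are independent and centered, and
$$
\|\rho(\cdot+sv_k)-\rho\|_{L_1}\le|s|\int|\partial_{v_k}\rho|=|s|\;\bE|\ip{v_k}{S}| .
$$
We separate the term $S_k$, whose coefficient is $1$, and bound the rest in $L_2$. By \eqref{scores} and \eqref{l2},
$$
\bE|\ip{v_k}{S}|
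\le\frac{2}{b+4}+\pi\left(\frac{\|g_k\|_2^2}{b(b+4)}+\frac{\|\Phi h_k\|_2^2}{W^2}\right)^{1/2}
\le\frac{2}{b+4}+\pi\sqrt{\frac{\kappa}{b(b+4)}} .
$$
We claim that the right side is at most $1/\Delta=4/(8+\min\{b,1\})$. For $b\le1$, the claim reads $\pi^2(8+b)^2(4+b)\le4000$, which holds because $405\pi^2<4000$. For $b\ge1$, it reads $81\pi^2b(b+4)\le1000(4b-2)^2$. This follows from the same numerical bound, since $b+4\le5b$ and $4b-2\ge2b$.

So \eqref{variation} holds, and Theorem~\ref{ThmGame} provides functions $c_1,\dots,c_m$. Call $(t_1,\dots,t_k)$ \emph{admissible} if $|t_j-c_j(t_1,\dots,t_{j-1})|\le1+\beta$ for all $j\le k$.

\emph{Step 2: the thresholds.}
Given $t_1,\dots,t_{k-1}$, write $c_k=c_k(t_1,\dots,t_{k-1})$ and define
\begin{equation}\label{recursion}
a_k=\sum_{j<k}t_j\,(g_j)_k,\qquad \tau_k=-(a_k+c_k),\qquad t_k=y_k-x_k-a_k .
\end{equation}
We show by induction that $(t_1,\dots,t_k)$ is admissible. Assume that $(t_1,\dots,t_{k-1})$ is. Any $u$ with $|u-c_k|\le1+\beta$ can be appended to it, and the result can be completed to an admissible sequence of length $m$ by always choosing the center. The corresponding linear combination lies in $K$. Its $k$th coordinate is $a_k+u$, because $(h_j)_k=0$ for $j>k$. Hence $|a_k+u|\le2+b$ for all such $u$, that is,
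$$
|\tau_k|\le1+b-\beta .
$$
It follows that $|x_k-\tau_k+\zeta_k|\le L$. Every point of $[-L,L]$ is within distance $1$ of the alphabet, so
$$
|t_k-c_k|=|y_k-(x_k-\tau_k)|\le1+\beta .
$$
This completes the induction.

\emph{Step 3: conclusion.}
Let $z=\sum_{k\le m}t_kh_k$. For $k\le m$ we have $z_k=a_k+t_k=y_k-x_k$. Admissibility gives $(z,\Phi z)\in K$. We now divide by $L-1$ and use $b\le L-1$ to get
$$
\frac{1+b}{L-1}\le2,\qquad\frac{2+b}{L-1}\le3,\qquad \frac{W}{L-1}\le\theta\sqrt{\frac{L+3}{L-1}}\le\sqrt5\,\theta ,
$$
which are the stated bounds.
\end{proof}

The choice $c_k=0$ in \eqref{recursion} is greedy noise shaping. The nonlinear correction $c_k$ is what allows us to replace \eqref{l1} with \eqref{l2}.

\subsection{Stationary operators}

The bounds of Theorem~\ref{ThmStab} do not depend on $m$, $N$, or $p$, so they pass to the whole lattice.

\begin{prop}\label{PropStat}
Let $\Phi$ be stationary, with $\cI_\Phi(\theta)<\frac12\ln(1+\kappa)$. Then there is a causal quantizer such that, whenever $\|x\|_\infty\le\mu$,
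$$
|\ip{y-x}{\Phi^*w}|\le\sqrt{10}\,\theta\,\|w\|_1
\qquad\text{for all } w\in\ell_1 \text{ with }\Phi^*w\in\ell_1 .
$$
\end{prop}

\begin{proof}
Take $g$ from Theorem~\ref{ThmSzego} with $\gamma=\kappa$. Define $g_k$ by
$$
h_k=e_k+g_k=\overline{\omega_k(0)}\,U_k(e_0+g).
$$
Then $g_k$ is supported on $k+\supp g\subset\{l:l>k\}$. It satisfies \eqref{l2}, because $U_k$ is unitary and commutes with $\Phi$.

Let $F_n=\{-n,\dots,n\}^d$ and $F_n'=F_n\cup(F_n+\supp g)$. List the points of $F_n$ in lexicographic order, followed by the other points of $F'_n$. The columns of $\Phi$ lie in $\ell_2$. Hence there is a finite set $J_n$ such that $|(\Phi z)_l|\le\theta$ whenever $l\notin J_n$, $\supp z\subset F_n'$, and $\|z\|_\infty\le3\sqrt2$.

We apply Theorem~\ref{ThmStab}, with $\zeta=0$ and a fixed rule for ties, to the $J_n\times F_n'$ submatrix of $\Phi$ and the samples in $F_n$. In the complex case we split all coordinates into real and imaginary parts, and we use $h_k$ and $ih_k$ for the two parts of $x_k$. These vectors have the required triangular form, and both satisfy \eqref{l2}. We obtain causal thresholds $\tau^n$, outputs $y^n$, and a finitely supported vector $z^n$ such that
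$$
z^n=y^n-x\ \text{ on }F_n,\qquad\|z^n\|_\infty\le3\sqrt2,\qquad\|\Phi z^n\|_\infty\le\sqrt{10}\,\theta .
$$
In particular, $|\ip{z^n}{\Phi^*w}|=|\ip{\Phi z^n}{w}|\le\sqrt{10}\,\theta\|w\|_1$.

Fix a free ultrafilter on the positive integers, the same for all inputs. Let $y_k$ and $\tau_k$ be the limits of $y_k^n$ and $\tau_k^n$ along it. These limits retain the causal dependence on $x$, and $y_k$ is a point of the alphabet nearest to $x_k-\tau_k$. The sequences $z^n$ are uniformly bounded and converge coordinatewise to $y-x$ along the ultrafilter. Their inner products with $\Phi^*w\in\ell_1$ therefore converge too, which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFilter}(a)]
Since $|\Phi_{l,k}|$ depends only on $l-k$, we have $\Phi^*e_l\in\ell_1$ for every $l$. Take $w=e_l$ in Proposition~\ref{PropStat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFrame}(a)]
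Put $Q=(1+\kappa)^\la$. We show that some causal quantizer satisfies, for every sequence $x$ with $\|x\|_\infty\le\mu$,
\begin{equation}\label{allinputs}
|\ip{y-x}{w}|\le5\,Q^{-1/2}\|w\|_1\qquad\text{for all }w\in\ell_1\text{ with }Pw=w .
\end{equation}
Taking $x=D^*f$ and $w=D^*\psi$ then gives \eqref{accuracy}.

If $Q<2$, the thresholds $\tau_k=0$ suffice, because they give $\|y-x\|_\infty\le\sqrt2$. If $Q\ge2$, let $\theta=\frac32Q^{-1/2}$, so that $1+\theta^{-2}=1+\frac49Q<Q$. As $P$ is a projection with $\ip{Pe_0}{e_0}=1/\la$,
$$
\cI_P(\theta)=\frac{\ln(1+\theta^{-2})}{2\la}<\frac12\ln(1+\kappa).
$$
Proposition~\ref{PropStat} with $\Phi=P$ gives \eqref{allinputs}, since $\frac32\sqrt{10}<5$.
\end{proof}

\subsection{Hard thresholding}

Take $L=2$ and $\mu=1/2$, and let $\delta$ be as in Theorem~\ref{ThmFrame}(a). Assume that $\Lambda=\sum_k|\ip{d_k}{d_0}|$ is finite, so that $P$ acts on bounded sequences. If $\|f\|\le r$, then $x=\frac{\sqrt\la}{2r}D^*f$ satisfies $\|x\|_\infty\le1/2$. Let $y$ be its one-bit quantization, and set
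$$
f_{\rm ht}=\frac{2r}{\sqrt\la}\,D\,H(Py),
$$
where $H$ keeps the entries of modulus larger than $2\Lambda\delta$ and sets the others to zero.

\begin{cor}\label{CorHT}
There is an absolute constant $c>0$ such that every $f$ with $\|f\|\le r$ and $\|D^*f\|_1\le\sqrt s\,r$ satisfies
$$
\|f-f_{\rm ht}\|\le6\,\Lambda^{1/2}(s/\la)^{1/4}\,e^{-c\la}\,r .
$$
\end{cor}

\begin{proof}
Let $\eps=\Lambda\delta$. Taking $w=Pe_k$ in \eqref{allinputs} gives $\|Py-x\|_\infty\le\eps$. If entry $k$ is kept, its error is at most $\eps$, and $|x_k|>\eps$. If it is discarded, its error is $|x_k|\le3\eps$. In both cases the squared error is at most $3\eps|x_k|$. Since $\|x\|_1\le\sqrt{\la s}/2$ and $\|D\|=1$,
$$
\|f-f_{\rm ht}\|^2\le\frac{4r^2}{\la}\cdot3\eps\cdot\frac{\sqrt{\la s}}{2}=30\,\Lambda\sqrt{s/\la}\,(1+\kappa)^{-\la/2}\,r^2 .
$$
Here $\kappa=1/8000$, and the result follows with $c=\frac14\ln(1+\kappa)$.
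\end{proof}

\subsection{Multiband signals}

Let $B\bZ^d$ be a sampling lattice in $\bR^d$. Let $S=-S$ be a compact set of positive measure whose translates by the dual lattice are pairwise disjoint, and put $\la=1/(|S|\,|\det B|)$. The sampling rate may be far below the Nyquist rate of the highest frequency in $S$.

\begin{cor}\label{CorBand}
There is a causal quantizer, depending only on $S$, $B$, $L$, and $\mu$, with the following property. Let $\phi$ be a real Schwartz function with $\supp\widehat\phi\subset S$. Let $f:\bR^d\to[-\mu,\mu]$ be continuous, with spectrum in the interior of $\{\widehat\phi=1\}$. Then the output on the samples $x_k=f(Bk)$ satisfies, for all $u\in\bR^d$,
$$
\Big|f(u)-|\det B|\sum_ky_k\,\phi(u-Bk)\Big|\le5\,(1+\kappa)^{-\la/2}\;|\det B|\sum_k|\phi(u-Bk)| .
$$
\end{cor}

\begin{proof}
Let $\Omega$ be the image of $B^\top S$ in $\bT^d$, so that $|\Omega|=1/\la$, and let $P$ be its Fourier multiplier. Put $w_k=|\det B|\,\phi(u-Bk)$. By Poisson summation, the Fourier series of $w$ is supported in $\Omega$, and $f(u)=\ip{x}{w}$. Now apply \eqref{allinputs}.
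\end{proof}

\section{Signal estimation: lower bounds}\label{SecLow}

Both lower bounds compare volumes on a large cube $F\subset\bZ^d$. The notation $o(\cdot)$ refers to the limit $|F|\to\infty$. We use that the unit ball of $\bR^n$ has volume at most $(2\pi e/n)^{n/2}$. We also use that
\begin{equation}\label{folner}
\sum_{k\in F,\ l\notin F}|a_{l-k}|=o(|F|)\qquad\text{for every }a\in\ell_1(\bZ^d).
\end{equation}

\subsection{Arbitrary filters}

\begin{proof}[Proof of Theorem~\ref{ThmFilter}(b)]
Suppose that each $x$ with $\|x\|_\infty\le\mu$ has a quantized $y(x)$ with $\|\Phi(y(x)-x)\|_\infty\le\mu\theta$. By continuity of $\cI_\Phi$, it suffices to show that $\cI_\Phi(\theta')\le\ln(6L)$ for every $\theta'>\theta$.

Choose a centered cube $F_0$ outside which $\Phi e_0$ has $\ell_1$-mass at most $\mu(\theta'-\theta)/3$. Put $F^+=F+F_0$ and $n=|F|$. We sort the inputs supported in $F$ into classes, according to the restriction of $y(x)$ to $F^+$. Let $x$ and $x'$ lie in the same class, and let $z=x-x'$. Since $\|y(x)-y(x')\|_\infty\le3$, we have
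$$
|(\Phi z)_l|\le2\mu\theta+\mu(\theta'-\theta)<2\mu\theta'\qquad\text{for }l\in F .
$$
By \eqref{folner}, the other coordinates contribute $o(n)$ to $\|\Phi z\|_2^2$, uniformly in $z$. Let $T=I+(\theta')^{-2}\Phi^*\Phi$, and let $T_F$ be its $F\times F$ submatrix. For large $F$ we obtain
$$
\ip{T_Fz}{z}=\|z\|_2^2+(\theta')^{-2}\|\Phi z\|_2^2\le8\mu^2n .
$$
So each class lies in a translate of this ellipsoid. Comparing volumes gives, in the real and complex cases respectively,
$$
(2\mu)^n\le L^{|F^+|}\,\frac{(16\pi e\mu^2)^{n/2}}{\sqrt{\det T_F}},
\qquad
(\pi\mu^2)^n\le L^{2|F^+|}\,\frac{(8\pi e\mu^2)^{n}}{\det T_F}.
$$
In both cases $\sqrt{\det T_F}\le6^nL^{|F^+|}$.

Finally, let $(u_i)$ be an orthonormal eigenbasis of $T_F$. Jensen's inequality for the spectral measures of $T$ gives
$$
\ln\det T_F=\sum_i\ln\ip{Tu_i}{u_i}\ge\sum_i\ip{(\ln T)u_i}{u_i}=\sum_{k\in F}\ip{(\ln T)e_k}{e_k}=2n\,\cI_\Phi(\theta').
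$$
Since $|F^+|/n\to1$, we conclude that $\cI_\Phi(\theta')\le\ln(6L)$.
\end{proof}

\subsection{Tight frames}

Now the inputs are restricted to the range of $P$. We use two classical results. Vaaler's theorem \cite{Vaa} states that an $r$-dimensional linear subspace of $\bR^N$ meets $[-a,a]^N$ in a set of $r$-dimensional volume at least $(2a)^r$. The same bound holds for an $r$-dimensional subspace of $\ell_2$. Indeed, restriction to a large finite set of coordinates is an injective contraction on the subspace, and we may let this set grow. Mirsky's inequality \cite{Mir} states that the ordered singular values of two matrices satisfy $\sum_i(\sigma_i(A)-\sigma_i(A'))^2\le\|A-A'\|_{\rm HS}^2$.

\begin{proof}[Proof of Theorem~\ref{ThmFrame}(b)]
Let $V=\ell_1\cap\operatorname{ran}P$, which is dense in $\operatorname{ran}P$ by assumption. Fix $\eps>0$ with $16\eps^2<1/\la$, and choose $v\in V$ with $\|v-Pe_0\|_2\le\eps$. The vectors $v_k=\overline{\omega_k(0)}\,U_kv$ lie in $V$ and satisfy $\|v_k-Pe_k\|_2\le\eps$. Choose a centered cube $F_0$ outside which $v$ has $\ell_1$-mass at most $\eps$, and put $F^+=F+F_0$.

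We first find a large subspace of $V$ that is concentrated on $F^+$. Let $p_i\in[0,1]$ be the eigenvalues of the $F\times F$ submatrix of $P$. Using $P^2=P$ and \eqref{folner}, we get
$$
\sum_ip_i=\frac{|F|}{\la},\qquad\sum_ip_i(1-p_i)=\sum_{k\in F,\ l\notin F}|P_{l,k}|^2=o(|F|).
$$
Hence at least $|F|/\la-o(|F|)$ of the numbers $\sqrt{p_i}$ are at least $3/4$. These numbers are the singular values of the matrix with columns $(Pe_k)_{k\in F}$. By Mirsky's inequality, the matrix with columns $(v_k)_{k\in F}$ has
$$
r\ge(1/\la-16\eps^2-o(1))\,|F|
$$
singular values that are at least $1/2$. Let $u_1,\dots,u_r\in V$ be the corresponding left singular vectors, and let $E$ be their span. For $z\in\ell_\infty$, put $\Pi z=\sum_i\ip{z}{u_i}u_i$. Then $\|\Pi z\|_2^2\le4\sum_{k\in F}|\ip{z}{v_k}|^2$. In particular,
\begin{equation}\label{outside}
\|\Pi z\|_2\le2\eps\,\|z\|_\infty\sqrt{|F|}\qquad\text{if $z$ vanishes on }F^+ .
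\end{equation}

Now let $x\in E$ with $\|x\|_\infty\le\mu$. Then $x=D^*f$ for $f=Dx$. By hypothesis, some quantized $y$ satisfies $|\ip{y-x}{w}|\le\delta\|w\|_1$ for all $w\in V$. By the Hahn--Banach theorem, there is $\eta\in\ell_\infty$ with $\|\eta\|_\infty\le\delta$ such that $y-x-\eta$ annihilates $V$. Therefore
$$
x=\Pi(y-\eta)=\Pi(y1_{F^+})-\Pi(\eta1_{F^+})+\Pi\big((y-\eta)1_{\bZ^d\setminus F^+}\big).
$$
By \eqref{outside}, $x$ lies within distance $\delta'\sqrt{|F^+|}$ of $\Pi(y1_{F^+})$, where $\delta'=\delta+2\eps(2+\delta)$.

In the real case there are at most $L^{|F^+|}$ such centers, and by Vaaler's theorem the set being covered has volume at least $(2\mu)^r$. In the complex case there are at most $L^{2|F^+|}$ centers, the real dimension is $2r$, and the volume is at least $(\sqrt2\mu)^{2r}$. Both cases lead to
$$
2\mu\le\delta'\,L^{|F^+|/r}\sqrt{2\pi e\,|F^+|/r}.
$$
Letting $|F|\to\infty$ and then $\eps\to0$ gives $2\mu\le\delta L^\la\sqrt{2\pi e\la}$, which implies the stated bound.
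\end{proof}

\section{Postponed proofs and further remarks}\label{SecPf}

\subsection{Proof of interval balancing}

\begin{proof}[Proof of Theorem~\ref{ThmGame}]
We use induction on $m$, simultaneously for all $K$ and $\rho$. For $m=0$, the statement is that $\bar z\in K$, which follows from convexity. Let $m\ge1$. If $v_m=0$, we apply the induction hypothesis and take $c_m=0$. Otherwise, after an invertible linear change of variables, we may assume that $v_m$ is the last coordinate vector. Write points as $(\xi,s)\in\bR^{M-1}\times\bR$, and write $v_i=(v_i',\alpha_i)$ and $\bar z=(\bar\xi,\bar s)$.

We record the lengths of the vertical chords of $K$ in the set
$$
K^\sharp=\{(\xi,\sigma):\ \sigma\ge0,\ \text{ and }(\xi,s),(\xi,s+\sigma)\in K\text{ for some }s\}.
$$
This set is compact and convex, being a linear image of a compact convex set. We also rearrange $\rho$ decreasingly along each vertical line. Namely, for $u>0$ let $n(\xi,u)=|\{s:\rho(\xi,s)>u\}|$, and put
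$$
\rho^\sharp(\xi,\sigma)=\int_0^\infty 1_{\{0<\sigma<n(\xi,u)\}}\,du .
$$
By the layer cake formula, $\rho$ and $\rho^\sharp$ have the same integral $q(\xi)$ over each vertical line. If $\rho^\sharp(\xi,\sigma)>0$, then the chord of $K$ above $\xi$ is longer than $\sigma$. So $\rho^\sharp$ is a probability density that vanishes outside $K^\sharp$, and its barycenter has the form $(\bar\xi,\bar\sigma)$.

\emph{The hypothesis is inherited.} For all $\xi,\xi'$ and all $\alpha\in\bR$,
$$
\int|\rho^\sharp(\xi',\sigma)-\rho^\sharp(\xi,\sigma)|\,d\sigma
\le\int_0^\infty|n(\xi',u)-n(\xi,u)|\,du
\le\int|\rho(\xi',s+\alpha)-\rho(\xi,s)|\,ds .
$$
The second inequality holds because the measures of two superlevel sets differ by at most the measure of their symmetric difference. For $t\in\bR$, take $\xi'=\xi+tv_i'$ and $\alpha=t\alpha_i$, and integrate in $\xi$. This shows that $\rho^\sharp$ satisfies \eqref{variation} for the vectors $(v_i',0)$, $i<m$.

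\emph{The barycenter satisfies $\bar\sigma\ge\Delta$.} Let $R(\xi)$ be the essential supremum of $\rho(\xi,\cdot)$. For almost every $\xi$, the moving average $A_\eps(s)=\eps^{-1}\int_s^{s+\eps}\rho(\xi,s')\,ds'$ is absolutely continuous and compactly supported. Therefore
$$
2\sup_sA_\eps(s)\le\int|A_\eps'|=\frac1\eps\int|\rho(\xi,s+\eps)-\rho(\xi,s)|\,ds .
$$
As $\eps\downarrow0$, the averages converge almost everywhere to $\rho(\xi,\cdot)$. So $2R(\xi)$ is at most the lower limit of the right side. Fatou's lemma and \eqref{variation} for $v_m$ give
$$
\int2R(\xi)\,d\xi\le1/\Delta .
$$
The function $\rho^\sharp(\xi,\cdot)$ lives on $(0,\infty)$, has integral $q(\xi)$, and is bounded by $R(\xi)$. Its first moment is therefore at least $q(\xi)^2/(2R(\xi))$. The Cauchy--Schwarz inequality on $\{R>0\}$ now yields
$$
1=\Big(\int q\Big)^2\le\Big(\int\frac{q^2}{2R}\Big)\Big(\int2R\Big)\le\frac{\bar\sigma}{\Delta}.
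$$

\emph{The last move.} Apply the induction hypothesis to $K^\sharp$, $\rho^\sharp$, and the vectors $(v_i',0)$, $i<m$. This gives $c_1,\dots,c_{m-1}$. Whenever $t_1,\dots,t_{m-1}$ obey the corresponding constraints,
$$
\Big(\bar\xi+\sum_{i<m}t_iv_i',\ \bar\sigma\Big)\in K^\sharp .
$$
By the definition of $K^\sharp$, the set of $t$ with $\bar z+\sum_{i<m}t_iv_i+tv_m\in K$ is then a closed interval of length at least $\bar\sigma\ge\Delta$. We let $c_m(t_1,\dots,t_{m-1})$ be its midpoint, and we define $c_m$ arbitrarily elsewhere.
\end{proof}

\subsection{Proof of the prediction bound}

\begin{proof}[Proof of Theorem~\ref{ThmSzego}]
Let $G=\Phi^*\Phi$, which commutes with every $U_k$. For $t\ge0$, put $T_t=I+tG$ and
$$
p(t)=\min\big\{\ip{T_t(e_0+g)}{e_0+g}:\ g\in\ell_2(\{k>0\})\big\}.
$$
The quantity being minimized equals $1+\|g\|_2^2+t\|\Phi(e_0+g)\|_2^2$. Finitely supported vectors are dense, so it suffices to prove that
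\begin{equation}\label{szego}
\ln p(t)\le\ip{(\ln T_t)e_0}{e_0}
\end{equation}
and then to take $t=\theta^{-2}$.

Fix $t>0$, and let $h=e_0+g$ attain the minimum. In the inner product defined by $T_t$, the vector $h$ is orthogonal to $\ell_2(\{l>0\})$. Hence $U_kh$ is orthogonal to $\ell_2(\{l>k\})$, which contains $U_jh$ for all $j>k$. So if $u=T_t^{1/2}h/\sqrt{p(t)}$, the family $(U_ku)_{k\in\bZ^d}$ is orthonormal in $\ell_2$.

The operator $C=(GT_t^{-1})^{1/2}$ commutes with every $U_k$, so $|(Cu)_{-k}|=|\ip{CU_ku}{e_0}|$. Bessel's inequality gives
$$
\frac{\ip{Gh}{h}}{p(t)}=\|Cu\|_2^2=\sum_k|\ip{U_ku}{Ce_0}|^2\le\|Ce_0\|_2^2=\frac{d}{dt}\ip{(\ln T_t)e_0}{e_0}.
$$
The function $p$ is concave and nondecreasing, with $1\le p(t)\le1+t\|G\|$. It is therefore Lipschitz, and $p(0)=1$. Using $h$ as a competitor at $t'$ gives $p(t')\le p(t)+(t'-t)\ip{Gh}{h}$. So $p'(t)=\ip{Gh}{h}$ wherever $p$ is differentiable. Integrating the last display yields \eqref{szego}.
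\end{proof}

\subsection{Further remarks}

\begin{rk}\label{RkBarrier}
The criterion \eqref{l1} cannot give Theorem~\ref{ThmFrame}, even for finite unions of intervals. Fix an integer $r\ge2$ and a large prime $p\equiv1\pmod{2r}$. Let $\Omega\subset\bT$ be the union of the intervals of length $1/p$ centered at $a/p$, where $a$ runs over the nonzero $r$th powers modulo $p$. Then $\Omega=-\Omega$ and $|\Omega|<1/r$. The mean of $e^{2\pi ik\xi}$ over $\Omega$ vanishes when $k$ is a nonzero multiple of $p$. For $p\nmid k$, the Gauss sum estimate bounds its modulus by $r\sqrt p/(p-1)$. So for every strictly causal $g$ with $\|g\|_1\le2$, the mean of $1+\widehat g$ over $\Omega$ is $1+O(r/\sqrt p)$. No such filter is small on $\Omega$. In contrast, Theorem~\ref{ThmFrame} gives one-bit accuracy $5e^{-c(\mu)r}$ for every $p$.
\end{rk}

\begin{rk}\label{RkRandom}
The standard dithered rule gives an efficient scheme with a logarithmic loss. Consider the real one-bit case on a window $F$ of $m$ samples. Build the filters $h_k$ as in Proposition~\ref{PropStat}, but with $\gamma=(1-\mu)^2/(2\ln(4m^2))$ in place of $\kappa$. In \eqref{recursion}, let the $c_k$ be independent and uniform on $[-1,1]$.

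As long as $|a_k|\le1-\mu$, the $t_k$ are martingale differences, each confined to an interval of length $2$. We stop them at the first violation. By stationarity, each $a_k$ and each $\theta^{-1}(\Phi z)_l$ is a linear form in $t$ whose coefficients have $\ell_2$-norm at most $\sqrt\gamma$. By the Azuma--Hoeffding inequality, each such form exceeds $1-\mu$ in modulus with probability at most $1/(2m^2)$. So with probability at least $1-1/m$, no violation occurs and $|\Phi z|\le\theta$ on $F$. Once the filter is computed, each sample costs $O(m)$ operations. For a tight frame, the exponent obtained is of order $(1-\mu)^2\la/\ln m$.
\end{rk}

\begin{rk}
Some structural assumption is needed in Theorem~\ref{ThmFrame}. For the tight frame made of $\la$ scaled copies of an orthonormal basis, each coordinate of $Dy$ takes only $\la+1$ values when $y$ is a sequence of signs. The accuracy is then no better than order $\mu/\la$.
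\end{rk}

\begin{thebibliography}{99}

\bibitem{Arv} W. Arveson, Analyticity in operator algebras, \emph{Amer. J. Math.} 89 (1967).

\bibitem{Ban} W. Banaszczyk, Balancing vectors and Gaussian measures of $n$-dimensional convex bodies, \emph{Random Structures Algorithms} 12 (1998).

\bibitem{BFNPWexp} R. Baraniuk, S. Foucart, D. Needell, Y. Plan, and M. Wootters, Exponential decay of reconstruction error from binary measurements of sparse signals, \emph{IEEE Trans. Inform. Theory} 63 (2017).

\bibitem{BFNPW} R. Baraniuk, S. Foucart, D. Needell, Y. Plan, and M. Wootters, One-bit compressive sensing of dictionary-sparse signals, arXiv:1606.07531 (2016).

\bibitem{BDH} H. Beheshti, S. Daei, and F. Haddadi, Adaptive recovery of dictionary-sparse signals using binary measurements, arXiv:1805.07784 (2018).

\bibitem{CMY} J. Chen, A. Mazumdar, and M. Yuan, Near-optimal lower bounds on one-bit compressed sensing of approximately sparse signals, arXiv:2607.06750 (2026).

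\bibitem{CG} E. Chou and C. S. G\"unt\"urk, Distributed noise-shaping quantization: I. Beta duals of finite frames and near-optimal quantization of random measurements, \emph{Constr. Approx.} 44 (2016).

\bibitem{survey} E. Chou, C. S. G\"unt\"urk, F. Krahmer, R. Saab, and \"O. Y{\i}lmaz, Noise-shaping quantization methods for frame-based and compressive sampling systems, arXiv:1502.05807 (2015).

\bibitem{DD} I. Daubechies and R. DeVore, Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order, \emph{Ann. of Math.} 158 (2003).

\bibitem{DGK} P. Deift, C. S. G\"unt\"urk, and F. Krahmer, An optimal family of exponentially accurate one-bit sigma-delta quantization schemes, \emph{Comm. Pure Appl. Math.} 64 (2011).

\bibitem{DSQG} M. Derpich, E. Silva, D. Quevedo, and G. Goodwin, On optimal perfect reconstruction feedback quantizers, \emph{IEEE Trans. Signal Process.} 56 (2008).

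\bibitem{GC} M. Gerzon and P. Craven, Optimal noise shaping and dither of digital signals, \emph{87th Convention of the Audio Engineering Society} (1989).

\bibitem{Gun} C. S. G\"unt\"urk, One-bit sigma-delta quantization with exponential accuracy, \emph{Comm. Pure Appl. Math.} 56 (2003).

\bibitem{GFL} S. Guo, E. X. Fang, and J. Lu, Vector balancing via directional total variation, arXiv:2609.11189 (2026).

\bibitem{HL} H. Helson and D. Lowdenslager, Prediction theory and Fourier series in several variables, \emph{Acta Math.} 99 (1958).

\bibitem{JKL} R. Joy, F. Krahmer, and A. Lupoli, On trajectory-based stability analysis for 1-bit Sigma-Delta quantization and its application to the second-order case, arXiv:2605.17127 (2026).

\bibitem{KL} S. R. Karingula and S. Lovett, An elementary proof of the Koml\'os conjecture, arXiv:2609.20979 (2026).

\bibitem{KW} F. Krahmer and R. Ward, Lower bounds for the error decay incurred by coarse quantization schemes, \emph{Appl. Comput. Harmon. Anal.} 32 (2012).

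\bibitem{Mir} L. Mirsky, Symmetric gauge functions and unitarily invariant norms, \emph{Quart. J. Math.} 11 (1960).

\bibitem{OE} O. Ordentlich and U. Erez, Performance analysis and optimal filter design for sigma-delta modulation via duality with DPCM, \emph{IEEE Trans. Inform. Theory} 65 (2019).

\bibitem{Vaa} J. Vaaler, A geometric inequality with applications to linear forms, \emph{Pacific J. Math.} 83 (1979).

\bibitem{Yil} \"O. Y{\i}lmaz, Coarse quantization of highly redundant time-frequency representations of square-integrable functions, \emph{Appl. Comput. Harmon. Anal.} 14 (2003).

\end{thebibliography}

\end{document}
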